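\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\mathcal{R}}
\newcommand{\ce}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cech}{\v{C}ech}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Singly Exponential Approximate Rips Filtrations\\ in Every Norm with Sieved Integer Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Known approximations of Rips filtrations in $\R^d$ either have a size that grows faster than exponentially in $d$, or lose a factor that depends on $d$, or are tied to the $L_\infty$-norm. For $n$ points in $\R^d$ with an arbitrary norm, we construct a $(\sqrt2+\eps)$-approximation of the Rips persistence module by a simplicial filtration with at most $n(C/\eps)^d$ simplices of all dimensions together, where $C$ is an absolute constant. The factor is $2^{1/4}+\eps$ for the Euclidean norm. It is $1+\eps$ for the $L_\infty$-norm, and for the \Cech{} filtration in any norm. The constants $\sqrt2$ and $2^{1/4}$ cannot be lowered, and the size is optimal up to a constant factor in the exponent for the $L_\infty$-norm. For a factor $c\in[2,d]$, the size drops to $n2^{O(d/\sqrt c)}$ in every norm.

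The main new technique is a \emph{sieve}: an explicit rule, based on the base-$4$ digits of the coordinates, that discards almost all cells of a fine cubical grid and preserves persistent homology in a given degree up to a small shift.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
The barcode of the Rips filtration records how the homology of a point cloud changes with the scale. Since the $k$-skeleton of this filtration on $n$ points has $\Theta(n^{k+1})$ simplices, one looks for smaller filtrations whose barcodes are close to it. Sheehy~\cite{sheehy} found a $(1+\eps)$-approximation whose $k$-skeleton has size $n(1/\eps)^{O(dk)}$ in doubling dimension $O(d)$, and thus for every norm on $\R^d$. This is linear in $n$, so the remaining question is the dependence on the dimension.

Choudhary, Kerber and Raghvendra studied this question in a series of papers. For Euclidean space, they obtained an $O(d)$-approximation of size $n2^{O(d\log k+d)}$~\cite{ckr-perm}, and a $(1+\eps)$-approximation of the \Cech{} filtration of size $n(1/\eps)^{O(d)}2^{O(d\log d+dk)}$, announcing that the term $dk$ can be removed~\cite{ckr-digital}. The work closest to ours is~\cite{ckr}. It gives a $2$-approximation for the $L_\infty$-norm and a $2d^{1/4}$-approximation for the Euclidean norm, using either $n2^{O(d\log k+d)}$ simplices or $n2^{O(d)}$ cubes. In the other direction, McCabe~\cite{mccabe} showed that general metric spaces require exponential size for factors below $\sqrt2$, and superlinear size for every constant factor.

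\paragraph{Our contributions.}
We obtain a constant factor and size $n2^{O(d)}$ simultaneously, for all norms and all homological degrees. As in~\cite{ckr}, an approximation is an interleaving of persistence modules over a fixed field. The \emph{Jung constant} $J$ of a norm is the least number such that every set of diameter $2$ lies in a ball of radius $J$. We have $J=1$ for $L_\infty$, $J\le\sqrt2$ for $L_2$, and $J\le2$ always.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every norm on $\R^d$, every set of $n$ points and every $\eps\in(0,1]$, there is a simplicial filtration of total size at most
\[
n\,(C/\eps)^d
\]
that is a $(1+\eps)$-approximation of the \Cech{} filtration and, after rescaling its parameter, a $(1+\eps)\sqrt J$-approximation of the Rips filtration, in all degrees.
\end{theorem}

Given a suitable basis, which depends only on the norm, the filtration and its barcode can be computed in time $n^3(C/\eps)^{3d+1}\log(2\Delta)$, where $\Delta$ is the spread of the points (Theorem~\ref{thm:algo}). For $2\le c\le d$ there is a $c$-approximation of size $n2^{O(d/\sqrt c)}$ (Theorem~\ref{thm:coarse}). At the factor $2d^{1/4}$ of~\cite{ckr}, this is $n2^{O(d^{7/8})}$.

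Theorem~\ref{thm:main} is sharp in two ways (Theorem~\ref{thm:lower}). For the $L_\infty$-norm, the factor $1+\eps$ requires size $n(2/\eps)^{\Omega(d)}$, and every constant factor requires size $n2^{\Omega(d)}$. Moreover, a constant factor below $\sqrt2$ for general norms, or below $2^{1/4}$ for $L_2$, requires a size that is doubly exponential in $d$.

For $L_\infty$ and $L_2$, the unit ball contains a cube with a $2^{-O(d)}$ fraction of its volume, so an ordinary grid would suffice for the size bound. The difficulty lies in general norms, where John's theorem only provides a grid with $2^{O(d\log d)}$ small cubes per ball. We overcome it in two steps.
\begin{itemize}
\item Suppose that the cubes of a coarse grid are small only modulo a subspace of dimension $f$. We show that homology in a fixed degree can still be read from those cells of a fine grid that are aligned with the coarse grid in all but $2f+2$ coordinates.
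\item A theorem of Pisier supplies such grids for $f\approx d/2,d/4,d/8,\dots$ in one coordinate system. We show that all these restrictions can be imposed together. Both the errors and the logarithms of the numbers of surviving cells then form convergent series.
\end{itemize}
The result is one explicit pair of cubical complexes for each degree and scale. These pairs yield the approximate barcode, from which the simplicial filtration is assembled.

\paragraph{Outline.}
Section~\ref{sec:prelim} collects the background. We introduce the sieve in Section~\ref{sec:sieve} and prove that it preserves homology in Section~\ref{sec:scheme}. Section~\ref{sec:complexity} treats size and computation, Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:discussion} discusses limitations.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is the closed unit ball of a norm on $\R^d$, and $P$ is a set of $n\ge2$ points. Balls and distances refer to this norm unless they are called Euclidean. The letter $C$ denotes absolute constants whose value may change.

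\paragraph{Barcodes and interleavings.}
A \emph{tower} is a sequence of simplicial complexes connected by simplicial maps. Its \emph{size} is the number of simplices, over all scales, that are not images of earlier ones. A \emph{filtration} is a tower of inclusions. Reduced homology turns a tower into a persistence module in each degree. Two modules $V,W$ are \emph{$c$-approximations} of each other if there are natural maps $V_\alpha\to W_{c\alpha}$ and $W_\alpha\to V_{c\alpha}$ whose two composites are the structure maps. Approximation factors multiply under composition. Replacing $c\alpha$ by $\alpha+\delta$ defines an \emph{additive $\delta$-interleaving}.

We use the stability theorem~\cite{ccggo,bl}: if two pointwise finite-dimensional modules are additively $\delta$-interleaved, then their barcodes have a matching that covers all bars longer than $2\delta$ and moves endpoints by at most $\delta$. Taking logarithms gives the multiplicative version. The \emph{ratio} of a bar $[b,e)$ is $e/b$, which is infinite if $b=0$.

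\begin{lemma}\label{lem:realize}
Consider a graded module with finitely many bars $[b,e)$, all bounded, and let $\rho\ge1$. It has a $\sqrt\rho$-approximation by a simplicial filtration with one base vertex and at most $2^{k+2}$ further simplices for each bar of degree $k$ and ratio greater than $\rho$.
\end{lemma}

\begin{proof}
A bar of ratio at most $\rho$ is a $\sqrt\rho$-approximation of zero, so we discard it. For every other bar $[b,e)$ of degree $k$, take a $(k+1)$-simplex that shares only the base vertex with the rest. Insert its boundary at $b$ and its interior at $e$.
\end{proof}

\paragraph{Rips and \Cech{} complexes.}
The Rips complex $\ri_\alpha$ consists of the subsets of $P$ of diameter at most $2\alpha$. The \Cech{} complex $\ce_\alpha$ consists of those that lie in a ball of radius $\alpha$. By the functorial nerve theorem~\cite{bkrr}, the \Cech{} module is isomorphic to $(H_k(P+\alpha K))_\alpha$. It vanishes for $k\ge d$, and it has $n-1$ bars for $k=0$, given by a minimum spanning tree. Since $\ce_\alpha\subseteq\ri_\alpha\subseteq\ce_{J\alpha}$,
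\begin{equation}\label{eq:balance}
(\ce_{\sqrt J\alpha})_{\alpha\ge0}\ \text{ is a $\sqrt J$-approximation of }\ (\ri_\alpha)_{\alpha\ge0}.
\end{equation}
This rescaling is the \emph{scale balancing} of~\cite{ckr}. It leaves us with the task of approximating $H_k(P+\alpha K)$ for $1\le k<d$.

\paragraph{Adapted coordinates.}
We need one result from convex geometry, the existence of regular $M$-ellipsoids. We state the bounds on Kolmogorov and entropy numbers for the exponent $1$.

\begin{theorem}[Pisier {\cite{pisier}, \cite[Chapter~7]{pisier-book}}]\label{thm:pisier}
There is an absolute constant $C_1$ such that every unit ball $K\subset\R^d$ admits a centered ellipsoid $\mathcal E$ with the following properties for all $1\le m\le d$. There is a subspace $G_m$ of dimension less than $m$ with $\mathcal E\subseteq C_1\frac dm K+G_m$, and $K$ is covered by $2^m$ translates of $C_1\frac dm\mathcal E$.
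\end{theorem}

Given a basis, let $Q=[-1,1]^d$, and let $F_m$ be the span of the first $m$ basis vectors.

\begin{lemma}\label{lem:basis}
There is a basis such that
\begin{enumerate}
\item[(B1)] $Q\subseteq\frac d{m+1}K+F_m$ for $0\le m<d$;
\item[(B2)] $K$ is covered by $2^m$ Euclidean balls of radius $C\frac dm\sqrt d$ for $1\le m\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2^i\le d$, the subspaces $W_i=G_1+G_2+G_4+\dots+G_{2^i}$ are nested, and $\dim W_i\le2^{i+1}-2$. Choose a basis in which every $W_i$ is spanned by an initial segment and $\mathcal E$ is the Euclidean ball of radius $4C_1\sqrt d$. Then (B2) holds. Given $0\le m<d$, take the largest $i$ with $2^{i+1}\le m+2$. Then $W_i\subseteq F_m$ and $4\cdot2^i>m+1$. Hence $Q\subseteq\mathcal E/(4C_1)\subseteq\frac d{4\cdot 2^i}K+F_m$, which gives (B1).
\end{proof}

We fix such a basis until the end of Section~\ref{sec:complexity}. For $L_2$ and $L_\infty$, a multiple of the standard basis works. The Euclidean ball of radius $\sqrt m$ in $\R^m$ has volume at most $5^m$. Comparing volumes,
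\begin{equation}\label{eq:volume}
\text{a Euclidean ball of radius $R\sqrt m$ meets at most $\bigl(5(R/q+1)\bigr)^m$ cubes of the grid $q\Z^m$.}
\end{equation}

\section{Sieved Integer Lattices}\label{sec:sieve}

Fix a degree $k\ge1$ and a length $\lambda>0$. Put $L=\lfloor\log_2d\rfloor+1$ and, for $1\le j\le L$,
\[
f_j=\lfloor d/2^j\rfloor,\qquad \lambda_j=\lambda/4^j .
\]
Then $f_L=0$, and $f_j\ge1$ for $j<L$. By (B1),
\begin{equation}\label{eq:small}
\lambda_jQ\subseteq2^{-j}\lambda K+F_{f_j}.
\end{equation}
The closed cubes of the grid $\lambda_L\Z^d$ are called \emph{pixels}. By~\eqref{eq:small}, they have diameter at most $2^{-L}\lambda$.

We also fix $\tau>0$ such that $\lambda_L/\tau$ is an integer and at least $2$. A \emph{subcomplex} is a union of closed faces of the grid $\tau\Z^d$. For counting we use a coarser decomposition. The points of $\lambda_L\Z+\{0,\tau\}$ cut the line into points and open intervals, and a \emph{cell} is a product of $d$ such pieces. The \emph{anchor} of the cell containing $x$ is $\lambda_L\lfloor x/\lambda_L\rfloor$, with the floor taken coordinatewise. Each anchor belongs to $4^d$ cells.

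\subsection{The sieve}

\begin{definition}[sieve]
For $x\in\R^d$ and $1\le j\le L$, let
\[
\nu_j(x)=\#\{i>f_j: x_i\notin\lambda_j\Z\},\qquad
\mu_j(x)=\#\{i>f_j: x_i\in\lambda_j\Z+(0,\tau)\},
\]
and
\[
S_j=\{x:\nu_j(x)\le k+1\},\qquad T_j=\{x:\mu_j(x)\le k-f_j-2\}.
\]
The \emph{sieve starting at level $\ell$} is the pair of sets $S=\bigcap_{j\ge\ell}S_j$ and $T=\bigcup_{j\ge\ell}T_j$. The cells in $S\setminus T$ are called \emph{active}.
\end{definition}

We take $\ell=1$ except in Section~\ref{sec:coarse} and in the first part of the next lemma. The functions $\nu_j$ and $\mu_j$ are constant on cells and lower semicontinuous. So $S_j$ and $T_j$ are closed unions of cells, and in particular subcomplexes.

\begin{lemma}\label{lem:count}
The active cells in a half-open cube $\lambda_\ell(a+[0,1)^d)$, $a\in\Z^d$, have at most $2^{O(\ell2^{-\ell}d)}$ different anchors. For $\ell=1$, a ball of radius $R\ge\lambda$ meets at most $(CR/\lambda)^d$ active cells.
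\end{lemma}

\begin{proof}
Let $x$ lie in an active cell in this cube. Write its anchor in base $4$ as
\[
z=\lambda_\ell a+\sum_{j=\ell}^{L-1}\lambda_{j+1}a_j,\qquad a_j\in\{0,1,2,3\}^d .
\]
For $j\ge\ell$ we have $\nu_j(x)-\mu_j(x)\le(k+1)-(k-f_j-1)=f_j+2$. So all but at most $2f_j+2$ coordinates of $x$ lie in $\lambda_j\Z+[0,\tau)$. In those coordinates $z_i\in\lambda_j\Z$, and $a_j$ has a zero. Thus, for $j<L$, the vector $a_j$ has at most $s=4d2^{-j}$ nonzero entries.

For any $y\in(0,1]$, the number of such vectors is at most $y^{-s}(1+3y)^d$. With $y=2^{-j}$, this is at most $\exp((4j+3)2^{-j}d)$. The product over $j\ge\ell$ gives the first claim. The second follows from the first, (B2) with $m=d$, and~\eqref{eq:volume}.
\end{proof}

\subsection{Deforming onto the coarse grids}

The next lemma pushes chains into a skeleton of a coarse grid, in the spirit of the deformation theorem of Federer and Fleming~\cite{ff} and of the cubical maps of~\cite{ckr}. The cubes of this grid can be long in our norm. We compensate by also moving along $F_{f_j}$, a motion that the levels up to $j$ do not see.

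\begin{lemma}\label{lem:homotopy}
For each $j$ there is a homotopy $\Theta^j_t:\R^d\to\R^d$, $t\in[0,1]$, starting at the identity, such that
\begin{enumerate}
\item[(a)] $\Theta^j_t(x)\in x+2^{-j}\lambda K$;
\item[(b)] each coordinate $x_i$ with $i>f_j$ is fixed if it lies in $\lambda_j\Z$, and otherwise moves to the right, at most to the next point of $\lambda_j\Z$;
\item[(c)] $\Theta^j_t$ maps each of $S_{j'}$ and $T_{j'}$ into itself, for all $j'\le j$;
\item[(d)] $\nu_j(\Theta^j_1(x))=\mu_j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a continuous map $\theta_j:\R\to\R$ by
\[
\theta_j(a\lambda_j+u)=a\lambda_j+\lambda_j\min(u/\tau,1)\qquad(a\in\Z,\ 0\le u\le\lambda_j).
\]
Let $v(x)\in\lambda_jQ$ have coordinates $\theta_j(x_i)-x_i$ for $i>f_j$, and $0$ for $i\le f_j$. For each vertex $v$ of the cube $\lambda_jQ$, use~\eqref{eq:small} to choose $s(v)\in2^{-j}\lambda K$ with $s(v)-v\in F_{f_j}$. Extend $s$ to the cube by multilinear interpolation. Interpolation takes convex combinations and reproduces the identity map, so both properties of $s$ hold on the whole cube. Set
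\[
\Theta^j_t(x)=x+t\,s(v(x)).
\]
This gives (a). For $i>f_j$, the $i$-th coordinate of $\Theta^j_t(x)$ is $(1-t)x_i+t\theta_j(x_i)$, which gives (b). It also gives (d), because $\theta_j(u)\notin\lambda_j\Z$ exactly when $u\in\lambda_j\Z+(0,\tau)$.

For (c), note that $f_{j'}\ge f_j$ and $\lambda_{j'}\Z\subseteq\lambda_j\Z$. By (b), a coordinate $x_i$ with $i>f_{j'}$ can neither leave $\lambda_{j'}\Z$ nor enter $\lambda_{j'}\Z+(0,\tau)$. Hence $\nu_{j'}$ and $\mu_{j'}$ do not increase.
\end{proof}

For a finite subcomplex $A$, let $A^\delta$ be the largest subcomplex contained in $A+\delta K$. Note that $(A^\delta)^{\delta'}\subseteq A^{\delta+\delta'}$. Let $E_j(A)$ be the smallest subcomplex that contains $\Theta^j_t(A)$ for all $t$. The operation $E_j$ commutes with unions. By (a) and the bound on the diameter of pixels,
\begin{equation}\label{eq:sweep}
A\subseteq E_j(A)\subseteq A^{2^{1-j}\lambda}.
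\end{equation}

\section{Approximation scheme with cubical complexes}\label{sec:scheme}

\subsection{Approximate isomorphisms}

We work with functors from the finite subcomplexes, ordered by inclusion, to vector spaces. Adapting the terminology of~\cite{bl}, we call a functor $V$ \emph{$\delta$-trivial} if $V(A)\to V(A^\delta)$ is zero for all $A$. A natural map is a \emph{$\delta$-isomorphism} if its kernel and cokernel are $\delta$-trivial. The following facts are standard.

\begin{lemma}\label{lem:algebra}
Let $f:V\to W$ and $g:W\to W'$ be natural maps.
\begin{itemize}
\item If two of $f$, $g$, $gf$ are a $\delta$- and a $\delta'$-isomorphism, the third is a $(\delta+\delta')$-isomorphism.
\item If $f$ is a $\delta$-isomorphism, there are natural maps $f^-:W(A)\to V(A^{2\delta})$ such that $f^-f$ and $ff^-$ are induced by inclusion.
\end{itemize}
\end{lemma}

\begin{proof}
In an exact sequence, a term between a $\delta$-trivial and a $\delta'$-trivial term is $(\delta+\delta')$-trivial. The first claim thus follows from the exact sequence
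\[
0\to\ker f\to\ker gf\to\ker g\to\coker f\to\coker gf\to\coker g\to0 .
\]
For the second, map an element to $W(A^\delta)$, lift it to $V(A^\delta)$, and map the lift to $V(A^{2\delta})$. The result does not depend on the lift, so it is linear and natural, and has the stated composites.
\end{proof}

\subsection{Approximation complex}

For subcomplexes $X,Y$, possibly infinite, define the functor
\[
H[X,Y](A)=H_k(A\cap X,\ A\cap X\cap Y).
\]
Our replacement for $H_k=H[\R^d,\emptyset]$ is $\M=H[S,T]$. If $A$ is a union of cells, then $\M(A)$ is the $k$-th homology of the chain complex spanned by the active cells of $A$, in which inactive cells are deleted from each boundary. We first analyze a single level.

\begin{lemma}\label{lem:step}
Suppose that all $\Theta^j_t$ map each of $X$ and $Y$ into itself. Then the kernels and cokernels of
\[
H[X\cap S_j,Y]\to H[X,Y]\qquad\text{and}\qquad H[X,Y]\to H[X,Y\cup T_j]
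\]
at $A$ map to zero at $E_j(A)$. In particular, both maps are $2^{1-j}\lambda$-isomorphisms.
\end{lemma}

\begin{proof}
Put $B=A\cap X$ and $B'=E_j(A)\cap X$, so that $\Theta^j_t(B)\subseteq B'$.

\textbf{First map.} Let $Y'=Y\cup S_j$. The cubical chain complexes form a natural exact sequence
\[
0\to C_*(B\cap S_j,B\cap S_j\cap Y)\to C_*(B,B\cap Y)\to C_*(B,B\cap Y')\to0 .
\]
So it suffices to show that $H_h(B,B\cap Y')\to H_h(B',B'\cap Y')$ is zero for $h=k,k+1$. Every class comes from the $h$-skeleton of the pair. On this skeleton $\mu_j\le h\le k+1$, since the coordinates counted by $\mu_j$ are not in $\tau\Z$. By Lemma~\ref{lem:homotopy}(c), the inclusion is homotopic to $\Theta^j_1$ as a map of pairs. By~(d), $\Theta^j_1$ sends the $h$-skeleton into $B'\cap S_j\subseteq B'\cap Y'$. Hence the class vanishes.

\textbf{Second map.} Here we use the exact sequence
\[
0\to C_*(B\cap T_j,B\cap T_j\cap Y)\to C_*(B,B\cap Y)\to C_*(B,B\cap(Y\cup T_j))\to0 .
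\]
It suffices to show that the inclusion of $(B\cap T_j,B\cap T_j\cap Y)$ into $(B'\cap T_j,B'\cap T_j\cap Y)$ is zero on homology in degrees $k-1$ and $k$. Again it is homotopic to $\Theta^j_1$ as a map of pairs. By~(d), $\Theta^j_1(T_j)$ lies in the subcomplex $Z=\{\nu_j\le k-f_j-2\}$, whose dimension is at most $f_j+(k-f_j-2)=k-2$. So $\Theta^j_1$ factors through $(B'\cap T_j\cap Z,\ B'\cap T_j\cap Z\cap Y)$, which has no homology in degrees $k-1$ and $k$.
\end{proof}

\begin{theorem}\label{thm:sieve}
All four maps in the following commutative square are $10\lambda$-isomorphisms.
\[
\xymatrix{
H[S,\emptyset]\ar[r]^{\iota}\ar[d]_{\gamma}& H_k\ar[d]^{\gamma'}\\
\M\ar[r]^-{\iota'}& H[\R^d,T]
}
\]
\end{theorem}

\begin{proof}
Let $X_j=S_1\cap\dots\cap S_j$ and $Y_j=T_1\cup\dots\cup T_j$, with $X_0=\R^d$ and $Y_0=\emptyset$. By Lemma~\ref{lem:homotopy}(c), $\Theta^j_t$ preserves $X_{j-1}$, $X_j$ and $Y_{j-1}$. We apply Lemmas~\ref{lem:step} and~\ref{lem:algebra} repeatedly, using $\sum_j2^{1-j}\lambda\le2\lambda$.

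The map $\iota$ is the composite of the maps $H[X_j,\emptyset]\to H[X_{j-1},\emptyset]$, and $\gamma'$ is the composite of the maps $H[\R^d,Y_{j-1}]\to H[\R^d,Y_j]$. So both are $2\lambda$-isomorphisms. Next, $H_k$ is joined to $\M$ by the zigzags
\[
H[X_{j-1},Y_{j-1}]\leftarrow H[X_j,Y_{j-1}]\to H[X_j,Y_j]\qquad(1\le j\le L)
\]
of $2^{1-j}\lambda$-isomorphisms. Every term receives a map from $H[S,\emptyset]$, and these maps commute with the arrows. The first is $\iota$ and the last is $\gamma$. Passing along the zigzags shows that $\gamma$ is a $6\lambda$-isomorphism. Finally, $\iota'\gamma=\gamma'\iota$ is a $4\lambda$-isomorphism, so $\iota'$ is a $10\lambda$-isomorphism.
\end{proof}

\subsection{Interleaving with the \Cech{} module}

As in~\cite{ckr-digital}, we replace a union of balls by pixels. For a bounded set $U$, let $[U]$ be the union of the pixels that meet $U$, so that $U\subseteq[U]\subseteq U+\lambda K$. Write $U_\alpha=P+\alpha K$ for $\alpha\ge0$, and $U_\alpha=\emptyset$ for $\alpha<0$.

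\begin{theorem}\label{thm:interleave}
The modules $(H_k(U_\alpha))_\alpha$ and $(\M([U_\alpha]))_\alpha$ are additively $21\lambda$-interleaved.
\end{theorem}

\begin{proof}
The maps $\varphi=\gamma\iota^-:H_k(A)\to\M(A^{20\lambda})$ and $\psi=\iota\gamma^-:\M(A)\to H_k(A^{20\lambda})$ are natural, and their composites are induced by inclusion. Combine them with the inclusions $U_\alpha\subseteq[U_\alpha]$ and $[U_\alpha]^{20\lambda}\subseteq U_{\alpha+21\lambda}$.
\end{proof}

The proof only uses that the sets $U_\alpha$ are bounded and satisfy $U_\alpha+\delta K\subseteq U_{\alpha+\delta}$. So the theorem also holds for every $1$-Lipschitz function with bounded sublevel sets.

\section{Computational complexity}\label{sec:complexity}

\paragraph{Relevant points at each scale.}
Hierarchical nets, as in~\cite{sheehy}, make the size independent of the spread.

\begin{lemma}\label{lem:nets}
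Let $\rho\ge2$. There are sets $N'_s\subseteq P_s\subseteq P$, $s\in\Z$, with $P_s\subseteq N'_s+2^sK$ and $\sum_s|N'_s|=O(n\log\rho)$, such that $H_k(P_s+\alpha K)\to H_k(P+\alpha K)$ is an isomorphism for all $k\ge1$ and $2^s\le\alpha\le\rho2^s$.
\end{lemma}

\begin{proof}
Let $N_s=P$ for all sufficiently small $s$. Inductively, let $N_s$ be a maximal subset of $N_{s-1}$ with pairwise distances greater than $2^{s-1}$. Assign each point of $P$ to a closest point of $N_s$, which is within distance $2^s$. Let $N'_s$ consist of the points of $N_s$ that have another point of $N_s$ within distance $4\rho2^s$, and let $P_s$ consist of the points assigned to them.

Let $x\in N_s\setminus N'_s$ and $2^s\le\alpha\le\rho2^s$. The $\alpha$-balls around the points assigned to $x$ all contain $x$, and are disjoint from the other balls. They form a star-shaped component, which proves the claim about homology.

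Choose $m=O(\log\rho)$ with $2^{m-1}\ge8\rho$. The points of $N_{s+m}$ are more than $8\rho2^s$ apart. So each point of $N'_s\cap N_{s+m}$ has a point of $N_s\setminus N_{s+m}$ within distance $4\rho2^s$, and these neighbors are distinct. Hence $|N'_s|\le2(|N_s|-|N_{s+m}|)$, and the sum over $s$ is at most $2mn$.
\end{proof}

\subsection{Size of the filtration}

\begin{theorem}\label{thm:bars}
For $\eps\in(0,1]$, the \Cech{} barcode of $P$ has at most $n(C/\eps)^d$ bars of ratio greater than $1+\eps$.
\end{theorem}

\begin{proof}
Fix $1\le k<d$ and $r=2^s$, and consider such bars of degree $k$ born in $(r,2r]$. Their number is determined by the restriction of the module to $[r,4r]$. By Lemma~\ref{lem:nets} with $\rho=4$, we may replace $P$ by $P_s$.

These bars are longer than $\eps r$. Apply Theorem~\ref{thm:interleave} to $P_s$ with $\lambda=\eps r/42$. By stability, the bars are matched to distinct bars of $(\M([P_s+\alpha K]))_\alpha$ born before $3r$. This module is the homology of a filtered chain complex, so the number of its bars born before $3r$ is at most the number of active $k$-cells in $[P_s+3rK]$. This set lies in $N'_s+5rK$. By Lemma~\ref{lem:count}, it has at most $|N'_s|(C/\eps)^d$ active cells. Summing over $s$ and $k$, and adding the bars of degree $0$, proves the claim.
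\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:realize} to the \Cech{} module with $\rho=1+\eps$. Each bar counted in Theorem~\ref{thm:bars} costs at most $2^{d+1}$ simplices. The statement about the Rips filtration follows from~\eqref{eq:balance}.
\end{proof}

\subsection{Computing the filtration}

The proof above starts from the exact barcode. We now compute an approximation from the active cells alone. We assume that the basis of Lemma~\ref{lem:basis} is given. We charge unit cost for real and field arithmetic, rounding, evaluating the norm, and testing whether an axis-parallel cube meets a ball. The \emph{spread} $\Delta$ is the ratio of the largest to the smallest distance in $P$.

\subsubsection*{Algorithm description}

Fix $1\le k<d$ and put $\eta=\eps/10$. Let $r_0$ be a tenth of the smallest distance in $P$, and let $r_t=r_0(1+\eta)^t$ for real $t$. Let $t^*$ be the least integer with $r_{t^*}\ge\diam P$. For integers $0\le t\le t^*$, let $\lambda(t)$ be the power of two in $(\eta r_t/2000,\eta r_t/1000]$. We use the sieve with $\lambda=\lambda(t)$, and with the same $\tau=4^{-L}\lambda(0)/2$ for all $t$. We mark the associated objects by a superscript $t$. Since $\lambda(t+1)/\lambda(t)\in\{1,2\}$, the definitions give
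\begin{equation}\label{eq:nested}
S^{t+1}\subseteq S^t,\qquad T^t\subseteq T^{t+1}.
\end{equation}

Let $M_t=\M^t([U_{r_t}]^t)$. Both $r_t-r_{t-1/2}$ and $r_{t+1/2}-r_t$ exceed $\eta r_t/3$. So Theorem~\ref{thm:interleave} factors the inclusion-induced map as
\[
H_k(U_{r_{t-1/2}})\xrightarrow{\ \varphi^t\ }M_t\xrightarrow{\ \psi^t\ }H_k(U_{r_{t+1/2}}).
\]
For all other integers $t$, the outer groups vanish and we put $M_t=0$. Define a module $M$ that equals $M_t$ on $[r_t,r_{t+1})$ and has the structure maps $g_t=\varphi^{t+1}\psi^t$. By the factorizations, $M$ is a $(1+\eta)^2$-approximation of the \Cech{} module. The next lemma shows how to find $g_t$ without evaluating any homotopy.

\begin{lemma}\label{lem:transition}
Let $0\le t<t^*$, $\lambda=\lambda(t+1)$ and $B=[U_{r_t+31\lambda}]^{t+1}$. Consider the maps induced by inclusion
\[
M_t\longrightarrow H[S^t,T^{t+1}](B)\longleftarrow\M^{t+1}(B)\longrightarrow M_{t+1}.
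\]
The image of any $m\in M_t$ under the first map has a preimage under the second, and the third map sends every such preimage to $g_t(m)$.
\end{lemma}

\begin{proof}
We have $([U_{r_t}]^t)^{30\lambda}\subseteq B$ and $B^{40\lambda}\subseteq U_{r_t+72\lambda}\subseteq U_{r_{t+1/2}}$. The composite of $H[S^{t+1},\emptyset]\to H[S^t,\emptyset]$ with $\iota^t$ is $\iota^{t+1}$. So this map is a $20\lambda$-isomorphism, and its composite with $\gamma^t$ is a $30\lambda$-isomorphism. Hence the image of $m$ in $\M^t(B)$ comes from a class $z\in H_k(B\cap S^{t+1})$, and $\gamma^{t+1}(z)$ is a preimage as required.

By the definitions of $\psi$ and $\varphi$, the class $\psi^t(m)$ is the image of $z$ in $H_k(U_{r_{t+1/2}})$, and so $g_t(m)$ is the image of $\gamma^{t+1}(z)$ in $M_{t+1}$. Finally, the map $\iota'$ of the sieve $t+1$ factors through the second map. Thus two preimages differ by an element of $\ker\iota'$. This element vanishes at $B^{10\lambda}$, and therefore in $M_{t+1}$.
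\end{proof}

The algorithm computes all $M_t$ and $g_t$, and from them the barcode of $M$, for each $k$. It adds the exact bars of degree $0$ and applies Lemma~\ref{lem:realize} with $\rho=(1+\eta)^5$.

\begin{theorem}\label{thm:algo}
The algorithm returns a filtration as in Theorem~\ref{thm:main}, together with its barcode, in time $n^3(C/\eps)^{3d+1}\log(2\Delta)$.
\end{theorem}

\begin{proof}
The approximation factor is $(1+\eta)^{2+5/2}\le1+\eps$. By stability, the retained bars are matched to distinct \Cech{} bars of ratio greater than $1+\eta$. So Theorem~\ref{thm:bars} gives the size bound.

The cells of step $t$ subdivide those of step $t+1$. By~\eqref{eq:nested}, all four groups in Lemma~\ref{lem:transition} can be computed from cells in $S^t\setminus T^t$ within distance $2r_t$ of $P$. The two descriptions of $M_{t+1}$ are identified by the subdivision chain map. By Lemma~\ref{lem:count}, there are at most $N=n(C/\eps)^d$ such cells. To list them, find the cubes of $\lambda_1\Z^d$ that meet each ball by breadth-first search, and run through the digit vectors in the proof of that lemma. A cell lies in $[U_\alpha]$ if and only if one of the at most $2^d$ pixels containing it meets one of the balls.

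Gaussian elimination computes $M_t$ and $g_t$, and updates the barcode, with $O(N^3)$ operations per step. There are $O(\eps^{-1}\log(2\Delta))$ steps for each of the $d-1$ degrees.
\end{proof}

\subsection{Large approximation factors}\label{sec:coarse}

For a large factor we can start the sieve at a later level. We also shift the grid at random, as in~\cite{ckr}, so that each ball is pushed onto few coarse faces.

\begin{lemma}\label{lem:coarse}
Let $1\le\ell<L$ and $\eta=2^{-\ell}$. For $k\ge1$, $r>0$ and any finite set $N\subset\R^d$, the map $H_k(N+rK)\to H_k(N+13\eta^{-7/2}rK)$ has rank at most $|N|\,2^{-k}\,2^{O(\ell\eta d)}$.
\end{lemma}

\begin{proof}
We may assume $r=1$. Use the sieve starting at level $\ell$ with $\lambda=\eta^{-9/2}$. Write $q=\lambda_\ell=\eta^{-5/2}$ and $f=f_\ell$, so that $\eta d/2\le f\le\eta d$. Choose $\tau\le\eta q$ so small that $\tau Q\subseteq K$.

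For $x\in N$, let $A_x\subseteq x+2K$ be the smallest subcomplex containing $x+K$. Let $\Sigma_x$ be the set of open faces of the grid $q\Z^{d-f}$ that contain $(\theta_\ell(y_i))_{i>f}$ for some $y\in x+2K$. Put
\[
B_x=\bigcup_{\sigma\in\Sigma_x}F_f\times\overline\sigma,\qquad
A'_x=B_x\cap E_\ell(A_x),\qquad
D_x=B_x\cap[x+(2+6\eta\lambda)K].
\]
Then $\Theta^\ell_1(A_x)\subseteq A'_x$. By Lemma~\ref{lem:homotopy}(b), all $\Theta^j_t$ with $j\ge\ell$ preserve $B_x$. Together with~\eqref{eq:sweep}, this gives $E_L\cdots E_\ell(A'_x)\subseteq D_x$. The set $D_x$ is a closed union of cells contained in $x+(2+7\eta\lambda)K$. Let $A$, $A'$, $D$ be the unions over $x$.

Every class of $H_k(A)$ is homologous in $E_\ell(A)$ to a class of $H_k(A')$. By Lemma~\ref{lem:step} for $j=\ell,\dots,L$, the latter is homologous in $D$ to a class of $H_k(D\cap S)$. By the same lemma, $H_k\to H[\R^d,T]$ is a $4\eta\lambda$-isomorphism. So the kernel of $H_k(D\cap S)\to H[S,T](D)$ vanishes in $H_k(D^{4\eta\lambda})$. All these sets lie in $N+13\eta\lambda K$. Hence the rank in question is at most the number of active $k$-cells of $D$.

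We count the active cells of $D_x$ in $F_f\times\sigma'$, for an open face $\sigma'$ of $q\Z^{d-f}$. By (B2) with $m=f$, the coordinate projection of $D_x$ to $F_f$ is covered by $2^f$ Euclidean balls of radius $Cq\eta^{-3}\sqrt f$. By~\eqref{eq:volume}, the cells therefore lie in $2^{O(\ell\eta d)}$ half-open cubes of side $q$. By Lemma~\ref{lem:count}, they have $2^{O(\ell\eta d)}$ anchors. Each anchor belongs to at most $4^{f+\dim\sigma'}$ of them, and $k$-cells occur only if $k\le f+\dim\sigma'$. The sum of $8^{\dim\sigma'}$ over the faces $\sigma'$ of $\overline\sigma$ is $10^{\dim\sigma}$. So $2^k$ times the rank is at most
\[
2^{O(\ell\eta d)}\sum_{x\in N}\sum_{\sigma\in\Sigma_x}10^{\dim\sigma}.
\]

Translating $N$ does not change the rank. We translate it by a uniformly random vector of $[0,q)^d$, and show that each inner sum has expectation $2^{O(\eta d)}$. By (B2), $x+2K$ is covered by $2^f$ Euclidean balls of radius $R=C\sqrt d/\eta$, and $R^2/(\eta q)^2=O(\eta d)$. If a face $\sigma=\prod_{i>f}I_i$ arises from the ball with center $y$, then $\sum_{i>f}\dist(y_i,\theta_\ell^{-1}I_i)^2\le R^2$. So this ball contributes at most
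\[
e^{R^2/(\eta q)^2}\prod_{i>f}\ \sum_I10^{\dim I}\exp\Bigl(-\frac{\dist(y_i,\theta_\ell^{-1}I)^2}{(\eta q)^2}\Bigr),
\]
where $I$ runs through the vertices and open edges of $q\Z$. Their preimages are intervals of lengths $q-\tau$ and $\tau$, respectively. The factors of the product are independent, and each has expectation
\[
\frac{(q-\tau+\sqrt\pi\,\eta q)+10(\tau+\sqrt\pi\,\eta q)}q=1+O(\eta).
\]
The claim follows.
\end{proof}

\begin{theorem}\label{thm:coarse}
For every norm on $\R^d$ and $2\le c\le d$, the Rips filtration of $n$ points has a $c$-approximation by a simplicial filtration of total size $n2^{O(d/\sqrt c)}$.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest integer with $\rho:=39\cdot2^{7\ell/2}\le c^2/2$. If $\ell<1$, then $c$ is bounded and Theorem~\ref{thm:main} applies with $\eps=0.4$. Otherwise $1\le\ell<L$, since $2^\ell\le c\le d$.

Apply Lemma~\ref{lem:nets} with this $\rho$, and let $r=2^s$ and $k\ge1$. A \Cech{} bar of degree $k$ and ratio greater than $\rho$ that is born in $(r,2r]$ contains $[2r,\rho r]$. The number of such bars is therefore at most the rank on $H_k$ of the composite
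\[
P_s+2rK\ \subseteq\ N'_s+3rK\ \subseteq\ N'_s+\rho rK\ \subseteq\ P_s+\rho rK.
\]
Lemma~\ref{lem:coarse} bounds the rank of the middle inclusion. Now Lemma~\ref{lem:realize} and~\eqref{eq:balance} give an approximation with factor $\sqrt{\rho J}\le c$ and size $O(nd\log\rho)\,2^{O(\ell2^{-\ell}d)}$. Finally, $\ell2^{-\ell}=O(c^{-4/7}\log c)=O(c^{-1/2})$, and $d\log\rho\le2^{O(\sqrt d)}\le2^{O(d/\sqrt c)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The examples below adapt known ones. McCabe~\cite{mccabe} uses graphs of large girth, building on Adamaszek~\cite{adamaszek}, and joins of triples, both as abstract metric spaces. Products of staircases are classical examples for the complexity of unions of cubes. Our task is to control the dimension.

\begin{theorem}\label{thm:lower}
In each of the following cases and for all large $d$, there is a point set in $\R^d$, of some cardinality $n$, for which every simplicial tower that is a $c$-approximation of the Rips filtration has at least the stated size.
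\begin{enumerate}
\item For $L_\infty$ and any fixed $c\ge1$: size $n2^{\Omega(d)}$.
\item For $L_\infty$ and $c=1+\eps$ with $\eps\in(0,1]$: size $n(2/\eps)^{\Omega(d)}$.
\item For a suitable norm and any fixed $c<\sqrt2$: size $2^{n/3}$, where $n=2^{\Omega(d)}$.
\item For $L_2$ and any fixed $c<2^{1/4}$: size $2^{n/2}-1$, where $n=2^{\Omega(d)}$.
\end{enumerate}
The implied constant is absolute in the second case, and depends on $c$ in the others. In the first two cases, $n$ can be arbitrarily large.
\end{theorem}

\begin{proof}
The map $H_k(\ri_\alpha)\to H_k(\ri_{c^2\alpha})$ factors through the homology of one complex of the tower, so its rank is a lower bound on the size. For $L_\infty$ we have $\ri_\alpha=\ce_\alpha$, and the union of balls around a product set is the product of the unions. By the K\"unneth formula, if the rank is at least $a|P|$ for $P$ in degree $k\ge1$, then it is at least $a^h|P^h|$ for $P^h$ in degree $hk$. Distant copies increase $n$ and preserve the rank per point.

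\textbf{First claim.} Take a connected $6$-regular graph $G$ of girth greater than $3c^2$~\cite{es}, with $v$ vertices. Mapping each vertex to its vector of distances embeds the path metric isometrically in $(\R^v,L_\infty)$, and $\ri_{1/2}=G$. Send each edge of $\ri_{c^2/2}$ to the unique shortest path between its ends. The boundary of a triangle goes to a closed walk shorter than the girth, which is zero as a chain. This gives a left inverse of $H_1(G)\to H_1(\ri_{c^2/2})$, so the rank is $2v+1$. Take the product with $h=\lfloor d/v\rfloor$.

\textbf{Second claim.} By the first claim with $c=2$, we may assume $\eps\le10^{-4}$. Let $m=\lfloor1/(7\eps)\rfloor$, and let $P_1\subset\R^2$ consist of the points $(i/m,-i/m)\pm(1,1)$ for $0\le i\le m$. For $0\le i<m$, their unit balls miss the open square
\[
O_i=\Bigl(\frac im,\frac{i+1}m\Bigr)\times\Bigl(-\frac{i+1}m,-\frac im\Bigr)\subseteq[-1,1]^2
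\]
and cover its boundary. Let $P=(P_1\times\{0\})\cup(\{0\}\times P_1)\subset\R^4$. The unit balls around $P$ miss each of the $m^2$ cubes $O_i\times O_j$ and cover its boundary. The centers of these cubes are still uncovered at radius $(1+\eps)^2<1+1/(2m)$. Winding numbers around the centers show that the $m^2$ boundaries remain independent in $H_3$. So the rank is at least $m^2\ge(m/8)|P|$. Take the product with $h=\lfloor d/4\rfloor$.

\textbf{Third claim.} Fix a small $\delta>0$. By Hoeffding's inequality for random sign vectors, there are $2^{\Omega(\delta^2d)}$ Euclidean unit vectors $x_i\in\R^d$ with $|\langle x_i,x_j\rangle|\le\delta$ for $i\ne j$. Discard at most two of them and split the remaining $n$ into triples. Define
\[
\|y\|=\max\Bigl(\tfrac12\|y\|_2,\ \max_{a,b}|\langle x_a-x_b,y\rangle|\Bigr),
\]
where $a,b$ range over the pairs in a common triple. Distances within a triple are at least $2-2\delta$, and all other distances are at most $1+3\delta$. Choose $\delta$ with $c^2(1+3\delta)<2-2\delta$. For $\alpha=(1+3\delta)/2$, both $\ri_\alpha$ and $\ri_{c^2\alpha}$ are the join of the triples, whose top homology has dimension $2^{n/3}$.

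\textbf{Fourth claim.} Take the points $\pm x_i$, and let $n$ be their number. Antipodal points have distance $2$, and all other distances are at most $\sqrt{2+2\delta}$. Choose $\delta$ with $c^2\sqrt{2+2\delta}<2$. For $\alpha=\sqrt{2+2\delta}/2$, both $\ri_\alpha$ and $\ri_{c^2\alpha}$ are the boundary of a cross-polytope, a sphere of dimension $n/2-1$. So some complex of the tower contains a simplex with $n/2$ vertices, and hence its $2^{n/2}-1$ faces.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Practicality}

We have not optimized the constant $C$, and it is too large for an implementation. The running time is cubic in $n$ because it includes the linear algebra for the barcode. The towers of~\cite{ckr} are built in time linear in $n$, but their barcodes must still be computed afterwards. For a general norm we treat the basis of Lemma~\ref{lem:basis} as given, and we do not bound the cost of finding it. Theorem~\ref{thm:coarse} is a statement about size only.

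\subsection{Summary}

For every fixed factor $c>\sqrt2$, the worst-case size of a $c$-approximate Rips filtration over all $d$-dimensional normed spaces is $n2^{\Theta(d)}$. For fixed $c<\sqrt2$, the size per point can be doubly exponential in $d$.

Our guarantees concern persistence modules. The sieve depends on the degree, the final simplicial filtration depends on the field, and we do not obtain an interleaving of homotopy types. We do not know whether every norm admits a homotopy-interleaved filtration with $n2^{O(d)}$ cells. We also leave open the exact rate at which the exponent in Theorem~\ref{thm:coarse} decreases with $c$.

\end{document}
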